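# Large deviations for all finite-dimensional homogeneous open quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full large deviation principle for every homogeneous open quantum walk with finite-dimensional internal space, from every initial state. It holds for the position, the whole path and the empirical process. The rate function is an explicit minimum over the sequences of irreducible blocks that occur, in order, in *every* block triangular form of the Kraus operators. It can be non-convex even when the invariant state is unique. The proof rests on two inequalities for arbitrary matrix products. They also give Cramér's theorem for the norm of a product of invertible random matrices, with no algebraic assumption. In contrast, we construct an irreducible purifying qubit measurement whose stationary state trajectory satisfies no large deviation principle.

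## 1. Introduction

### 1.1 Setting

Let $H$ be a finite-dimensional complex Hilbert space and $(E,\mu)$ a probability space. Let $x\mapsto L_x\in\mathrm{End}(H)$ be measurable, with $\int L_x^*L_x\,\mu(dx)=1$. For a word $w=x_1\dots x_n$ put $L_w=L_{x_n}\cdots L_{x_1}$.

Given an initial state $\rho$, the first $n$ measurement outcomes have law
$$
\mathbb P_\rho(dw)=\|L_w\rho^{1/2}\|_2^2\,\mu^{\otimes n}(dw).
$$
Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\|\cdot\|$ will be the operator norm. The position is $X_n=s(x_1)+\dots+s(x_n)$, where the measurable map $s:E\to\mathbb R^d$ satisfies
$$
\int e^{q|s(x)|}\|L_x\|^2\,\mu(dx)<\infty\qquad\text{for all }q>0.\tag{1}
$$

The homogeneous open quantum walks of [APSS] correspond to finite $E$ and uniform $\mu$, with Kraus operators $K_x=|E|^{-1/2}L_x$. Then (1) is automatic. Several Kraus operators per step are covered by enlarging $E$. Continuous-time walks observed at integer times are covered by letting $x$ be the jump record of a unit time interval. In that case (1) holds because the number of jumps is dominated by a Poisson variable.

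All large deviation principles (LDPs) have speed $n$.

### 1.2 Previous results

**Position.** Carbone and Pautrat [CP] proved the LDP for $X_n/n$ when the channel is irreducible. See [Br] for continuous time.

Carbone, Girotti and Melchor Hernandez [CGM] proved a central limit theorem with no assumption on the channel. They proved the LDP when the channel has a faithful invariant state. When there is a transient subspace, they obtained an upper bound and a lower bound restricted in general to exposed points [CGM, Theorems 5.1 and 5.2]. To my knowledge this is the best general result. The recent paper [GWSL] treats direct sums of symmetry sectors.

**Empirical process.** LDPs are known for irreducible dynamics [vHG, CJPS] and for reducible classical Markov chains [Di, JW, Da]. The classical theory uses the order on communicating classes and the fact that path weights cannot cancel. Quantum amplitudes can cancel, and Section 4 shows that this changes the rate function.

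**Matrix norms.** Sert [Se] proved the LDP for the norm of a random matrix product when the generated group is completely reducible. Corso [Co] treats countably supported laws under conditions such as irreducibility. Without irreducibility, [BM] gives deviation estimates near the mean when the top Lyapunov exponent is simple.

**Internal state.** Under irreducibility and purification, [BHP, Theorem 3.6] gives an LDP near the mean for time averages along the state trajectory. The global problem was presented as open in [Cu].

### 1.3 Sectors and routes

An *enclosure* is a subspace invariant under almost every $L_x$. **We replace $H$ by the smallest enclosure containing the support of $\rho$.** This does not change $\mathbb P_\rho$. Put $D=\dim H$.

A *composition series* is a maximal chain of enclosures
$$
H=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_m=0.
$$
It puts the $L_x$ in block triangular form. The $p$-th diagonal block is the compression to $W_{p-1}\ominus W_p$, and it is an irreducible family of matrices.

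A *sector* is a class of such blocks under simultaneous similarity. By the Jordan–Hölder theorem, the finite set of sectors does not depend on the series. For each sector $i$, fix one compression $\pi_i$ representing it. The sector is *null* if $\pi_i(L_x)=0$ almost everywhere.

**Definition.** A sequence of sectors $\gamma=(i_1,\dots,i_k)$ is a *route* if, for every composition series, there are $p_1\le\dots\le p_k$ such that block $p_l$ belongs to sector $i_l$.

Deleting an entry of a route, or repeating it consecutively, gives a route. Let $\Gamma$ be the finite set of routes of length between $1$ and $D$ with no null sector. It is nonempty, because a minimal enclosure is not null.

For a non-null sector and $u,y\in\mathbb R^d$, define
$$
\Phi_{i,u}(T)=\int e^{u\cdot s(x)}\,\pi_i(L_x)\,T\,\pi_i(L_x)^*\,\mu(dx),
$$
$$
\Lambda_i(u)=\log r(\Phi_{i,u}),\qquad I_i(y)=\sup_u\{u\cdot y-\Lambda_i(u)\},
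$$
where $r$ denotes the spectral radius.

### 1.4 New results

Let $\mathcal C$ be the space of continuous paths $[0,1]\to\mathbb R^d$ starting at $0$, with the uniform norm. Let $Z_n\in\mathcal C$ be the polygonal path with $Z_n(j/n)=X_j/n$. For $\gamma=(i_1,\dots,i_k)$ and $0=t_0\le\dots\le t_k=1$, put
$$
S_{\gamma,t}(\varphi)=\sum_{l=1}^k\int_{t_{l-1}}^{t_l}I_{i_l}(\varphi'(\tau))\,d\tau
$$
if $\varphi$ is absolutely continuous, and $S_{\gamma,t}(\varphi)=\infty$ otherwise.

**Theorem A.** *For every walk as above and every initial state, $Z_n$ satisfies the LDP in $\mathcal C$ with good rate function*
$$
S(\varphi)=\min_{\gamma\in\Gamma}\ \min_t\ S_{\gamma,t}(\varphi).
$$
*The velocity $X_n/n$ satisfies the LDP with good rate function*
$$
I(y)=\min_{\gamma\in\Gamma}\ \sup_{u\in\mathbb R^d}\Big\{u\cdot y-\max_{i\in\gamma}\Lambda_i(u)\Big\}.\tag{2}
$$

If there is a faithful invariant state, $H$ is a direct sum of minimal enclosures, which can be listed in any order. All routes are then constant, and (2) reduces to the formula $I=\min_iI_i$ of [CGM].

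For finite $E$, let $\vartheta$ be the shift on $E^{\mathbb N}$ and $h$ the Kolmogorov–Sinai entropy. For $\omega=(x_1,x_2,\dots)$ put
$$
R_n=\frac1n\sum_{j=0}^{n-1}\delta_{\vartheta^j\omega},\qquad
\chi_i(\omega)=\limsup_n\frac1n\log\|\pi_i(K_{x_n}\cdots K_{x_1})\|.
$$

**Theorem B.** *If $E$ is finite, $R_n$ satisfies the LDP in the weak topology. The rate is infinite unless $\eta$ is shift invariant, and then it equals*
$$
\mathbf I(\eta)=-h(\eta)-2\max_{\gamma\in\Gamma}\int\max_{i\in\gamma}\chi_i\,d\eta .\tag{3}
$$

Sectors and routes make sense for any family of matrices. Let $g_1,g_2,\dots$ be i.i.d. in $GL_D(\mathbb C)$, and use the sectors and routes of their law on $\mathbb C^D$. Put
$$
Y_n=g_n\cdots g_1,\qquad G_n=\tfrac1n\log\|Y_n\|,\qquad |g|=\max(\|g\|,\|g^{-1}\|).
$$

**Theorem C.** *Suppose $\mathbb E|g_1|^q<\infty$ for all $q>0$. Then $G_n$ satisfies the LDP with good rate function $\max(J_-,J_+)$, where*
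$$
J_-(y)=-\inf_{y'>y}\ \sup_{\ell\ge1}\frac1\ell\log\mathbb P(G_\ell\le y'),\qquad
J_+(y)=\min_{\gamma\in\Gamma}\sup_{q\ge0}\Big\{qy-\max_{i\in\gamma}\kappa_i(q)\Big\},
$$
*and $\kappa_i(q)=\lim_n\frac1n\log\mathbb E\|\pi_i(Y_n)\|^q$.*

No fixed finite moment suffices in Theorem C (see Section 6).

Finally, let $\rho_n=L_w\rho L_w^*/\mathrm{Tr}(L_w\rho L_w^*)$, with $w=x_1\dots x_n$, be the internal state. Theorems A and B have no general analogue for it.

**Theorem D.** *There is an irreducible, purifying measurement on $\mathbb C^2$ with four outcomes, and a rank-one projection $P$, with the following property. The chain $(\rho_n)$ has a unique invariant law, and under this law $\frac1n\sum_{j=1}^n\mathrm{Tr}(P\rho_j)$ satisfies no LDP. Hence neither does $\frac1n\sum_{j=1}^n\delta_{\rho_j}$.*

We use the Gärtner–Ellis and Cramér theorems and the contraction principle from [DZ]. We also use that matching upper and lower bounds on small balls, together with exponential tightness, give the LDP with a good rate function [DZ, Theorem 4.1.11 and Lemma 1.2.18]. Positive constants $c,C$ may change from line to line.

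## 2. Two inequalities for matrix products

This section uses neither (1) nor the normalization of the $L_x$.

Let $\mathcal A$ be the unital algebra generated by the support of the law of $L_x$. It need not be closed under adjoints. After discarding a null set, every $L_x$ lies in $\mathcal A$. Enclosures are the $\mathcal A$-submodules of $H$, and each $\pi_i$ is a homomorphism $\mathcal A\to M_{d_i}(\mathbb C)$.

The ideal $\mathcal N=\bigcap_i\ker\pi_i$ maps $W_{p-1}$ into $W_p$, so $\mathcal N^D=0$. By the density theorem and Wedderburn's principal theorem [Pi],
$$
\mathcal A=\mathcal S\oplus\mathcal N,
$$
where $\mathcal S$ is a unital subalgebra that $\bigoplus_i\pi_i$ maps isomorphically onto $\bigoplus_iM_{d_i}(\mathbb C)$.

Let $\sigma:\mathcal A\to\mathcal S$ be the projection, which is a homomorphism. Let $e_i\in\mathcal S$ be the identity of the $i$-th summand. Then $\sum_ie_i=1$. The idempotent $e_i$ acts as the identity on blocks of sector $i$ and as zero on the other blocks. It therefore annihilates a subquotient of $H$ exactly when that subquotient has no block of sector $i$.

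**Lemma 1.** *The sequence $(i_1,\dots,i_k)$ is a route if and only if $e_{i_k}\mathcal A\,e_{i_{k-1}}\cdots\mathcal A\,e_{i_1}\ne0$.*

*Proof.* Define decreasing enclosures $V_0=H$ and $V_l=\mathrm{span}(\mathcal Ae_{i_l}V_{l-1})$. The algebraic condition says that $V_k\neq0$.

Suppose $V_k\ne0$, and take any composition series. Starting from $p_0=1$, we construct $p_l$ with $V_l\subset W_{p_l-1}$. The element $e_{i_l}$ does not annihilate $V_{l-1}\subset W_{p_{l-1}-1}$. So there is a least $p_l\ge p_{l-1}$ whose block is in sector $i_l$. Then $e_{i_l}$ annihilates $W_{p_{l-1}-1}/W_{p_l-1}$, which gives $V_l\subset W_{p_l-1}$. Thus the sequence is a route.

Suppose $V_k=0$, and refine $(V_l)$ to a composition series. The quotient $V_{l-1}/V_l$ has no block of sector $i_l$. If indices $p_1\le\dots\le p_k$ as in the definition existed, induction would give $W_{p_l-1}\subset V_l$. This is impossible for $l=k$. ∎

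**Lemma 2 (splitting).** *There is $C$ such that, for every word $w$,*
$$
\|L_w\|\le C\sum_{k\le D}\ \sum_{(i_1,\dots,i_k)\text{ route}}\ \sum_{w=w_1x_1w_2\dots x_{k-1}w_k}\ \prod_{l=1}^k\|\pi_{i_l}(L_{w_l})\|\prod_{l=1}^{k-1}\|L_{x_l}\|.
$$
*Here the $x_l$ are letters and the words $w_l$ may be empty. For $|w|=n$ there are at most $Cn^D$ terms.*

*Proof.* Write $L_x=\sigma(L_x)+N_x$ with $N_x\in\mathcal N$, and expand $L_w$. Terms with $D$ or more factors $N_x$ vanish. Inserting $1=\sum_i e_i$ writes $L_w$ as a sum of terms
$$
e_{i_k}\sigma(L_{w_k})\,N_{x_{k-1}}\cdots N_{x_1}\,e_{i_1}\sigma(L_{w_1}),\qquad k\le D.
$$
By Lemma 1, only routes contribute. Finally, $\|N_x\|\le C\|L_x\|$ and $\|e_i\sigma(a)\|\le C\|\pi_i(a)\|$ for $a\in\mathcal A$. ∎

The next lemma is the main step. It shows that cancellation along a route can always be prevented by inserting boundedly many letters. A *connector* is a random word whose length is uniform on $\{0,\dots,D^2\}$ and whose letters are independent with law $\mu$.

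**Lemma 3 (joining).** *Let $\gamma=(i_1,\dots,i_k)$ be a route. Let $\xi\in\mathrm{End}(H)$ have range contained in no proper enclosure, and let $v_1,\dots,v_k$ be independent connectors. There is $c>0$ such that, for all $b_1,\dots,b_k\in\mathcal A$,*
$$
\mathrm{Prob}\Big(\|b_kL_{v_k}\cdots b_1L_{v_1}\xi\|\ge c\prod_{l=1}^k\|\pi_{i_l}(b_l)\|\Big)\ge c .
$$

*Proof.* Let $\mathcal F$ be the finite-dimensional space of multilinear maps $\mathcal A^k\to\mathrm{End}(H)$, with any norm. Define a linear map $\Theta:\mathcal A^{\otimes k}\to\mathcal F$ by
$$
\Theta(b_1\otimes\dots\otimes b_k)(a_1,\dots,a_k)=b_ka_k\cdots b_1a_1\xi .
$$

*The kernel of $\Theta$ is a two-sided ideal.* Right multiplication in the $l$-th tensor factor is absorbed into the variable $a_l$. Left multiplication is absorbed into $a_{l+1}$ if $l<k$, and multiplies the value on the left if $l=k$.

*This ideal lies in the kernel of $\pi_\gamma=\pi_{i_1}\otimes\dots\otimes\pi_{i_k}$.* The image of $\pi_\gamma$ is a full matrix algebra, hence simple. So if the claim fails, there is $z\in\ker\Theta$ with $\pi_\gamma(z)=1$.

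Put $e=e_{i_1}\otimes\dots\otimes e_{i_k}$. Every $\pi_{j_1}\otimes\dots\otimes\pi_{j_k}$ annihilates $e-eze$. This element is therefore strictly block triangular on $H^{\otimes k}$, hence nilpotent. Modulo $\ker\Theta$ it equals the idempotent $e$, so $e\in\ker\Theta$. But the ranges of the operators $a\xi$, $a\in\mathcal A$, span $H$, so Lemma 1 gives $\Theta(e)\neq0$. This contradiction proves the claim.

Thus $\pi_\gamma$ factors linearly through $\Theta$, and
$$
\prod_l\|\pi_{i_l}(b_l)\|\le C\,\|\Theta(b_1\otimes\dots\otimes b_k)\|_{\mathcal F}.
$$

It remains to find $c>0$ such that $\mathrm{Prob}(\|F(L_{v_1},\dots,L_{v_k})\|\ge c)\ge c$ for all $F\in\mathcal F$ of norm one. If there were none, compactness would give an $F$ of norm one with $F(L_{v_1},\dots,L_{v_k})=0$ almost surely.

The spans of the products of at most $j$ generators increase strictly with $j$ until they reach $\mathcal A$, and $\dim\mathcal A\le D^2$. So the support of the law of $L_{v_l}$ spans $\mathcal A$. Continuity and multilinearity then force $F=0$, a contradiction. ∎

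Apply this argument to the irreducible family $\pi_i(L_x)$, the route $(i,i)$ and $\xi=1$. Discarding the unlikely event that $\|L_{v_1}\|$ is large gives, for a connector $v$,
$$
\mathrm{Prob}\big(\|a\,\pi_i(L_v)\,b\|\ge c\|a\|\|b\|\big)\ge c\qquad\text{for all }a,b\in M_{d_i}(\mathbb C).\tag{4}
$$
This special case is a form of Feng's inequality [Fe, Proposition 2.8], which is used for quantum measurements in [CJPS]. Lemma 3 extends it to reducible families. Cutting and rejoining trajectories is also the method of [Da] for classical chains.

## 3. Proof of Theorem A

### 3.1 Comparison with product measures

Define finite measures
$$
Q_{i,n}(dw)=\|\pi_i(L_w)\|_2^2\,\mu^{\otimes n}(dw),\qquad \beta(dx)=\|L_x\|^2\mu(dx).
$$
Since $\pi_i$ is a compression, $Q_{i,n}$ has mass at most $D$.

By Lemma 2 and the Cauchy–Schwarz inequality, every measurable $B\subset E^n$ satisfies
$$
\mathbb P_\rho(B)\le Cn^{2D}\max_M M(B),\qquad M=Q_{i_1,n_1}\otimes\beta\otimes Q_{i_2,n_2}\otimes\dots\otimes\beta\otimes Q_{i_k,n_k}.\tag{5}
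$$
The maximum is over routes of length $k\le D$ and lengths with $\sum_l n_l=n-k+1$. If $M\neq0$, null sectors have $n_l=0$. We delete them from the list. For $n\ge D$, each nonzero $M$ then has an associated route in $\Gamma$.

Conversely, fix a route and measurable sets $B_l\subset E^{n_l}$. Apply Lemma 3 with $\xi=\rho^{1/2}$ and $b_l=L_{w_l}$. Squaring and integrating gives
$$
\max_{0\le r_1,\dots,r_k\le D^2}\mathbb P_\rho\big(E^{r_1}\times B_1\times\dots\times E^{r_k}\times B_k\big)\ge c\prod_lQ_{i_l,n_l}(B_l).\tag{6}
$$
The event on the left constrains an initial segment of the record. The constant does not depend on the $n_l$ or the $B_l$.

### 3.2 A single sector

Let $i$ be non-null. The positive map $\Phi_{i,u}$ and its adjoint are nonzero and irreducible. By the Perron–Frobenius theorem of [EHK], their spectral radius is a positive, algebraically simple eigenvalue with positive definite eigenvectors. By (1), $\Phi_{i,u}$ is analytic in $u$. Hence $\Lambda_i$ is real analytic on $\mathbb R^d$.

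Write $s(w)$ for the sum of $s$ over the letters of $w$. Then
$$
\int e^{u\cdot s(w)}Q_{i,n}(dw)=\mathrm{Tr}\,\Phi_{i,u}^n(1)=e^{n\Lambda_i(u)+O_u(1)}.\tag{7}
$$
So $\Lambda_i$ is convex, $\Lambda_i(0)\le0$, and $I_i\ge0$. Apply the Gärtner–Ellis theorem after normalizing $Q_{i,n}$. For all $y$ and $\delta>0$ it gives
$$
\liminf_n\frac1n\log Q_{i,n}\big(|s(w)/n-y|<\delta\big)\ge-I_i(y).\tag{8}
$$

### 3.3 Exponential tightness

Choose positive $a_m\uparrow\infty$ with $\int_{|s|\ge a_m}e^{m|s|}d\beta\le2^{-m}$, and put $\psi(r)=\sum_{m\ge1}(r-a_m)_+$. Then $\psi(r)/r\to\infty$ and $C_0=\int e^{\psi(|s|)}d\beta<\infty$.

The law of the first $n$ outcomes is dominated by $\beta^{\otimes n}$. Hence
$$
\mathbb P_\rho\Big(\int_0^1\psi(|Z_n'|)\,d\tau>a\Big)\le e^{-na}C_0^n.
$$
The absolutely continuous paths with $\int\psi(|\varphi'|)\le a$ are equicontinuous. By the Arzelà–Ascoli theorem, $(Z_n)$ is exponentially tight.

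### 3.4 Upper bound

For a step function $u:[0,1]\to\mathbb R^d$, set
$$
F_u(\gamma,t,\varphi)=\int_0^1u\cdot d\varphi-\sum_l\int_{t_{l-1}}^{t_l}\Lambda_{i_l}(u(\tau))\,d\tau .
$$
Then $S_{\gamma,t}(\varphi)=\sup_uF_u(\gamma,t,\varphi)$. Indeed, on each interval $[t_{l-1},t_l]$ the supremum equals the supremum over partitions of $\sum\Delta\tau\,I_{i_l}(\Delta\varphi/\Delta\tau)$. This is the standard expression for the action of a nonnegative, convex, lower semicontinuous, superlinear integrand; see the proof of [DZ, Lemma 5.1.6].

Each $F_u$ is continuous in $(t,\varphi)$, and the pairs $(\gamma,t)$ form a compact space. So the minimum defining $S$ is attained, and $S$ is lower semicontinuous.

Fix $\varphi$ and $a<S(\varphi)$. By compactness there are a finite set $U$ of step functions and $\delta>0$ with the following property. For every $(\gamma,t)$, some $u\in U$ satisfies
$$
F_u(\gamma,t,\tilde\varphi)\ge a\quad\text{whenever }\|\tilde\varphi-\varphi\|_\infty<\delta.\tag{9}
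$$

Take a nonzero $M$ in (5), with route $\gamma\in\Gamma$. Choose $t$ so that the differences $t_l-t_{l-1}$ are proportional to the $n_l$. We claim that, uniformly in $M$ and $u\in U$,
$$
\int\exp\Big(n\int u\cdot dZ_n\Big)dM\le C\exp\Big(n\sum_l\int_{t_{l-1}}^{t_l}\Lambda_{i_l}(u(\tau))\,d\tau\Big).\tag{10}
$$
We have $n\int u\cdot dZ_n=\sum_ju_j\cdot s(x_j)$, where $u_j$ is the mean of $u$ on $[(j-1)/n,j/n]$. Cut each word $w_l$ at the jumps of $u$, use submultiplicativity of $\|\cdot\|_2$, and apply (7) to each piece. Only boundedly many letters remain, and by (1) they contribute a bounded factor. The word $w_l$ starts and ends within $O(1)$ of $nt_{l-1}$ and $nt_l$. This proves (10).

By (9), (10) and Markov's inequality, $M(\|Z_n-\varphi\|_\infty<\delta)\le Ce^{-na}$. Now (5) gives
$$
\lim_{\delta\to0}\limsup_n\frac1n\log\mathbb P_\rho(\|Z_n-\varphi\|_\infty<\delta)\le-S(\varphi).
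$$

### 3.5 Lower bound

Let $S(\varphi)=S_{\gamma,t}(\varphi)<\infty$ and $\delta>0$. Choose a compact set $\mathcal K\ni\varphi$ with
$$
\limsup_n\frac1n\log\mathbb P_\rho(Z_n\notin\mathcal K)<-S(\varphi).
$$
Delete the empty intervals of $t$. Subdivide the others, repeating the corresponding entries of $\gamma$, until every path in $\mathcal K$ oscillates by at most $\delta$ on each interval. The resulting sequence is still a route. Call its length $k$.

Let $\theta_l=t_l-t_{l-1}$, and let $y_l$ be the mean slope of $\varphi$ on $[t_{l-1},t_l]$. Put
$$
n_l=\lfloor\theta_l(n-kD^2)\rfloor,\qquad B_l=\{w\in E^{n_l}:|s(w)/n_l-y_l|<\delta\}.
$$
Let $A_n$ be an event attaining the maximum in (6). By (8) and Jensen's inequality,
$$
\liminf_n\frac1n\log\mathbb P_\rho(A_n)\ge-\sum_l\theta_lI_{i_l}(y_l)\ge-S(\varphi).
$$
By the choice of $\mathcal K$, the lower bound $-S(\varphi)$ also holds for $A_n\cap\{Z_n\in\mathcal K\}$.

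On this event, the $l$-th word occupies a rescaled time interval whose endpoints are within $O(1/n)$ of $t_{l-1}$ and $t_l$. Equicontinuity of $\mathcal K$ gives $|Z_n(t_l)-\varphi(t_l)|\le\delta+o(1)$ for all $l$. Hence $\|Z_n-\varphi\|_\infty<4\delta$ for large $n$. This proves the lower bound, and with it the LDP for $Z_n$.

### 3.6 The velocity

We use the following case of [Ro, Theorem 16.5]. If finitely many proper convex functions $f_l$ have the same effective domain, their Legendre transforms satisfy
$$
(\max_lf_l)^*(y)=\min\Big\{\sum_l\theta_lf_l^*(y_l):\ \theta_l\ge0,\ \sum_l\theta_l=1,\ \sum_l\theta_ly_l=y\Big\}.\tag{11}
$$
Terms with $\theta_l=0$ are omitted, here and below.

Contract the path LDP by $\varphi\mapsto\varphi(1)$. By Jensen's inequality, it suffices to minimize over paths that are affine on each $[t_{l-1},t_l]$. Formula (11) then gives (2). ∎

## 4. Interference changes the rate function

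Consider the walk on $\mathbb Z$ with steps $\pm1$ and Kraus operators
$$
K_+=\begin{pmatrix}5/6&0&0\\ a&2/3&0\\ -2(a+b)&1/3&0\end{pmatrix},\qquad
K_-=\begin{pmatrix}0&0&0\\ b&2/3&0\\0&0&1\end{pmatrix}.
$$
The real parameters satisfy $a^2+b^2+4(a+b)^2=11/36$, which is exactly the normalization condition. Let $f_1,f_2,f_3$ be the standard basis, and start from $f_1$.

For all parameters there are three sectors, with
$$
\Lambda_1(u)=u+\log\tfrac{25}{36},\qquad\Lambda_2(u)=\log\big(\tfrac89\cosh u\big),\qquad\Lambda_3(u)=-u.
$$
Only sector 3 preserves the trace, and the eigenvalue $1$ of $K_-$ is simple. So $\mathbb Cf_3$ is the only minimal enclosure, and the invariant state is unique. Since $(a,b)\ne0$, the vector $f_1$ generates $\mathbb C^3$.

Modulo $f_3$, the vector $f_1+zf_2$ is a common eigenvector exactly when $z=6a$ and $b=-4a$. There are two cases.

* If $b\ne-4a$, the composition series is unique and $(1,2,3)$ is a route. The rate function is the convex function $(\max_i\Lambda_i)^*$.
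* If $b=-4a$, there are two series, with orders $(1,2,3)$ and $(2,1,3)$. Then $(1,3)$ and $(2,3)$ are routes. The pair $(1,2)$ is not, although both amplitudes from $f_1$ to $f_2$ are nonzero.

In the second case $I=\min(I_{13},I_{23})$, where $I_{j3}=\max(\Lambda_j,\Lambda_3)^*$. By (11),
$$
I_{13}(y)=(1+y)\log\tfrac65\ \ (|y|\le1),\qquad I_{23}(0)\le\log\tfrac98<I_{13}(0),\qquad I_{23}(1)=\log\tfrac94>I_{13}(1).
$$
So $I$ agrees with an affine function on an interval ending at $1$, and lies strictly below that function at $0$. Hence $I$ is not convex.

When the minimal enclosure is unique, the function in the upper bound of [CGM, Theorem 5.2] is convex. That bound is therefore not sharp in general.

## 5. Proof of Theorem B

We use the level-3 theorem of [CJPS, Section 2.3]. Let $P$ be a shift-invariant probability measure on $E^{\mathbb N}$. Suppose there are $N,C$ such that, for all words $w,w'$,
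$$
\max_{|v|\le N}P(wvw')\ge C^{-1}P(w)P(w'),\qquad\max_{|v|=N}P(wvw')\le CP(w)P(w').
$$
Then $R_n$ satisfies the LDP under $P$. The rate at an invariant $\eta$ is its specific relative entropy with respect to $P$, and it is infinite elsewhere.

**One sector.** Let $i$ be non-null and $\lambda=e^{\Lambda_i(0)}$. Let $U,V>0$ be Perron eigenvectors of $\Phi_{i,0}$ and of its adjoint, with $\mathrm{Tr}(UV)=1$. The formula
$$
P_i(w)=\lambda^{-|w|}\,\mathrm{Tr}\big(V\pi_i(K_w)U\pi_i(K_w)^*\big)
$$
defines a shift-invariant probability measure. It is comparable to $\lambda^{-|w|}Q_{i,|w|}(w)$ up to constant factors. The two conditions above follow from (4) and from submultiplicativity.

Let $R(w)$ be $R_{|w|}$ evaluated on $w$ followed by a fixed infinite tail. The effect of the tail vanishes uniformly as $|w|\to\infty$. So under $Q_{i,n}$, the variable $R(w)$ satisfies the large deviation bounds with a lower semicontinuous rate $\mathbf I_i\ge0$. This rate is infinite off the invariant measures. On them, Kingman's subadditive ergodic theorem gives
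$$
\mathbf I_i(\eta)=-h(\eta)-2\int\chi_i\,d\eta .
$$

**All sectors.** Define
$$
\tilde{\mathbf I}(\eta)=\min_{\gamma\in\Gamma}\ \min\Big\{\sum_l\theta_l\mathbf I_{i_l}(\eta_l):\ \eta=\sum_l\theta_l\eta_l\text{ is a convex combination}\Big\}.
$$
By compactness, the minima are attained and $\tilde{\mathbf I}$ is lower semicontinuous.

Suppose a record of length $n$ consists of words $w_1,\dots,w_k$ with $|w_l|/n\to\theta_l$, and boundedly many other letters. Then on each cylinder set, uniformly in the words,
$$
R_n=\sum_{l:\theta_l>0}\theta_lR(w_l)+o(1).\tag{12}
$$
Under the product of the corresponding measures $Q_{i_l,|w_l|}$, the vector $(R(w_l))_{\theta_l>0}$ satisfies the large deviation bounds with speed $n$ and rate $\sum_l\theta_l\mathbf I_{i_l}$.

For the lower bound, take a minimizing decomposition of $\eta$ and delete the entries with $\theta_l=0$. Apply (6) with $n_l=\lfloor\theta_l(n-kD^2)\rfloor$, letting $B_l$ be the set of words with $R(w)$ in a small neighbourhood of $\eta_l$. By (12), every neighbourhood of $\eta$ has probability at least $e^{-n\tilde{\mathbf I}(\eta)-o(n)}$.

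For the upper bound, apply (5) to $\{R_n\in F\}$ with $F$ closed. Pass to a subsequence that attains the upper limit, and along which the maximizing route is constant and $n_l/n\to\theta_l$. The single letters and the words with $\theta_l=0$ contribute a bounded factor. By (12),
$$
\limsup_n\frac1n\log\mathbb P_\rho(R_n\in F)\le-\inf_{F'}\tilde{\mathbf I}
$$
for every closed neighbourhood $F'$ of $F$. Compactness and lower semicontinuity allow us to shrink $F'$ to $F$.

**The formula.** Entropy is affine. So for a decomposition of $\eta$ into invariant measures,
$$
\sum_l\theta_l\mathbf I_{i_l}(\eta_l)=-h(\eta)-2\sum_l\theta_l\int\chi_{i_l}\,d\eta_l\ge-h(\eta)-2\int\max_l\chi_{i_l}\,d\eta .
$$
The $\chi_i$ are $\eta$-almost surely shift invariant. Equality holds when $\eta_l$ is $\eta$ conditioned on the set where $l$ is the first maximizing index, and $\theta_l$ is the measure of that set. Thus $\tilde{\mathbf I}$ is given by (3). ∎

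## 6. Proof of Theorem C

Apply Section 2 with $L_g=g$ and $\xi=1$. No sector is null. By submultiplicativity, the limit defining $\kappa_i(q)$ exists and is an infimum. The function $\kappa_i$ is finite and convex on $[0,\infty)$. Write $\kappa_i^*(y)=\sup_{q\ge0}\{qy-\kappa_i(q)\}$.

Since $|G_n|\le\frac1n\sum_{j\le n}\log|g_j|$, the sequence $(G_n)$ is exponentially tight.

To *pad* a word means to append boundedly many letters satisfying $|g|\le C$, where $\mathbb P(|g_1|\le C)\ge1/2$. Padding changes norms and probabilities by bounded factors.

**Step 1: tails.** We prove that for all $y$ and $\delta>0$,
$$
\limsup_n\tfrac1n\log\mathbb P(G_n\ge y)\le-J_+(y)\le\liminf_n\tfrac1n\log\mathbb P(G_n\ge y-\delta),\tag{13}
$$
$$
\limsup_n\tfrac1n\log\mathbb P(G_n\le y)\le-J_-(y)\le\liminf_n\tfrac1n\log\mathbb P(G_n\le y+\delta).\tag{14}
$$

The first inequality in (14) follows from the definition. The second follows from $\mathbb P(G_{m\ell}\le y')\ge\mathbb P(G_\ell\le y')^m$ with $y'=y+\delta/2$, and padding.

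If $G_n\ge y$, one of the terms in Lemma 2 is at least $e^{ny}/(Cn^D)$. By independence, the $q$-th moment of a term with route $\gamma$ is at most $\exp(n\max_{i\in\gamma}\kappa_i(q)+o(n))$, uniformly in the cutting times. Markov's inequality, with $q$ chosen separately for each route, gives the first inequality in (13).

For the second inequality, first consider one sector $i$. Take a connector, then $\ell$ independent letters, then pad to length $\ell+D^2$. By (4), there is $c>0$ such that for all $\ell$, all $b\ne0$ and all $t>0$,
$$
\mathbb P\big(\|\pi_i(Y_{\ell+D^2})\,b\|\ge ct\|b\|\big)\ge c\,\mathbb P\big(\|\pi_i(Y_\ell)\|\ge t\big).
$$
Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\log\|\pi_i(Y_\ell)\|$. Induction on $m$ gives, for all real $r$,
$$
\mathbb P\big(\|\pi_i(Y_{m(\ell+D^2)})\|\ge c^me^{r}\big)\ge c^m\,\mathbb P(\zeta_1+\dots+\zeta_m\ge r).
$$
We have $\log\mathbb Ee^{q\zeta_1}\ge\ell\kappa_i(q)$ for $q\ge0$. Cramér's theorem for half-lines [DZ, Corollary 2.2.19] therefore gives
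$$
\lim_m\frac1m\log\mathbb P(\zeta_1+\dots+\zeta_m\ge m\ell y)\ge-\ell\kappa_i^*(y).
$$
Pad to reach every length, and then let $\ell\to\infty$. This yields, for all $\delta>0$,
$$
\liminf_n\frac1n\log\mathbb P\big(\|\pi_i(Y_n)\|\ge e^{n(y-\delta)}\big)\ge-\kappa_i^*(y).\tag{15}
$$

Now suppose $J_+(y)<\infty$. By (11), there are a route $(i_1,\dots,i_k)$ and a convex combination $y=\sum_l\theta_ly_l$ with all $\theta_l>0$ and $J_+(y)=\sum_l\theta_l\kappa_{i_l}^*(y_l)$. Apply (15), with $y_l$ and $\delta/2$, to independent words of lengths $\lfloor\theta_l(n-kD^2)\rfloor$. Join them by Lemma 3 and pad to length $n$. This proves the second inequality in (13).

**Step 2: from tails to intervals.** Consider the sliding windows
$$
G^{(j)}=\tfrac1n\log\|g_{j+n}\cdots g_{j+1}\|,\qquad0\le j\le n.
$$
Each has the law of $G_n$, and $G^{(0)}$ and $G^{(n)}$ are independent.

If $|g_j|\le e^{\delta n}$ for all $j\le2n$, consecutive windows differ by at most $2\delta$. If in addition $G^{(0)}\le y+\delta$ and $G^{(n)}\ge y-\delta$, then the first window that is at least $y-\delta$ lies in $[y-\delta,y+\delta]$. Hence
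$$
(n+1)\,\mathbb P(|G_n-y|\le\delta)\ge\mathbb P(G_n\le y+\delta)\,\mathbb P(G_n\ge y-\delta)-2n\,\mathbb P(|g_1|>e^{\delta n}).
$$
The last term is superexponentially small. So (13) and (14) give the local lower bound with rate $J_-(y)+J_+(y)$.

Both $J_\pm$ are nonnegative and lower semicontinuous. So the same inequalities give the local upper bound with rate $\max(J_-,J_+)(y)$. Since $\mathbb P(G_n\le y)+\mathbb P(G_n\ge y)\ge1$, one of $J_\pm(y)$ vanishes, and the two rates agree. ∎

**The moment assumption.** Fix $q>0$ and put $m_j=(j!)^2$. Take $g=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, where $b=e^{m_j}$ with probability $e^{-qm_j}$ for each large $j$, and $b=1$ otherwise. All moments of order less than $q$ are finite, and $nG_n=\max_{i\le n}\log b_i+O(\log n)$.

For $n=m_j$ large, $\mathbb P(G_n\in[\frac12,2])\ge\frac12e^{-qn}$. For $n=jm_j$ large, $\mathbb P(G_n\in(\frac14,4))=0$. So there is no LDP.

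## 7. Proof of Theorem D

The construction realizes in a qubit a mechanism similar to the counterexamples of Bryc and Dembo [BD] for countable Markov chains.

**The measurement.** Put $n_j=(j!)^2$. Let $z_*$ be the point of the ternary Cantor set whose digits are $0$ at the positions in $\bigcup_{j\ge1}(2n_j,3n_j]$ and $2$ elsewhere. Since $\sum_{i\le j}n_i\le\frac43n_j$, at most half the digits of any initial segment are $0$.

Let $\phi$ be a unit vector proportional to $(z_*,1)$, and set
$$
K_0=\frac1{10}\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad K_1=\frac1{10}\begin{pmatrix}3&-2\\0&1\end{pmatrix}.
$$
Then $K_0^*K_0+K_1^*K_1\le\frac14$. Write
$$
1-K_0^*K_0-K_1^*K_1=|a_2\rangle\langle a_2|+|a_3\rangle\langle a_3|,
$$
where $a_2,a_3$ form a basis. Put $K_2=|\phi\rangle\langle a_2|$ and $K_3=|\phi\rangle\langle a_3|$.

Every nonzero enclosure contains $\phi$ and $K_0\phi$, which are independent. So the measurement is irreducible. Outcomes $2$ and $3$ *reset* the state to $\phi$, and at each step a reset has conditional probability at least $3/4$. So the trajectory purifies, and by Doeblin's condition it has a unique invariant law. We use the stationary trajectory indexed by $\mathbb Z$.

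**The dynamics.** Represent a pure state by the vector $(z,1)$. Outcomes $0$ and $1$ act by $z\mapsto3z$ and $z\mapsto3z-2$. Both maps preserve $F=(-\infty,-1]\cup[2,\infty)$.

If $z$ is in the Cantor set, one of the two maps deletes its first ternary digit and the other sends it into $F$. If $z'$ is the shifted point, the first of these outcomes has probability
$$
\frac{1+z'^2}{100(1+z^2)}\ge\frac1{200}.
$$
Call the time since the last reset the *age*. At age $m$, the state is either $z_*$ with its first $m$ digits deleted, or a point of $F$.

Let $P$ be the projection onto the second coordinate, so that $\mathrm{Tr}(P\rho_t)=1/(1+z_t^2)$. Put $A_n=\frac1n\sum_{t=1}^n\mathrm{Tr}(P\rho_t)$.

**The times $n=n_j$.** With probability at least $\frac34\,200^{-3n_j}$, a reset occurs at time $-2n_j$ and each of the next $3n_j$ outcomes deletes a digit. On this event $0\le z_t\le3^{-(n_j-t)}$ for $1\le t\le n_j$. Hence for large $j$,
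$$
\mathbb P(A_{n_j}\ge0.95)\ge\tfrac34\,200^{-3n_j}.\tag{16}
$$

**The times $n=jn_j$.** Call $t$ *marked* if $z_t\in[0,1/3]$. At unmarked times, $\mathrm{Tr}(P\rho_t)\le9/13<0.7$. A time of age $m$ can be marked only if digit $m+1$ of $z_*$ is $0$. So in any time interval that starts at a reset, at most half the times are marked.

Suppose the age at time $0$ is at most $n_{j+1}$. Since $n<n_{j+1}$, the age stays below $2n_{j+1}$ until the first reset in $[1,n]$, or until time $n$ if there is none. At most $3n_j$ of these times are marked. Therefore $A_n\le0.85+3/j<0.9$ for large $j$. It follows that
$$
\mathbb P(A_{jn_j}>0.9)\le4^{-n_{j+1}},\qquad\text{where }\frac{n_{j+1}}{jn_j}\to\infty.\tag{17}
$$

Suppose $A_n$ satisfied an LDP. By (17) and the lower bound, its rate would be infinite on $(0.9,\infty)$. By (16) and the upper bound, it would be finite somewhere in $[0.95,1]$. This is a contradiction.

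The space of probability measures on states is compact, so an LDP for the empirical measure would contract to one for $A_n$. It therefore fails too. ∎
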